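\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\bQ}{\mathbf Q}

\title{Topological dimension and sub-Gaussian heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the volume exponents and walk dimensions that can occur on a space of given topological dimension. An Ahlfors $\alpha$-regular geodesic space of topological dimension $n$, carrying a diffusion with two-sided sub-Gaussian heat kernel estimates of walk dimension $\beta$, exists if and only if $2\le\beta\le\alpha-n+2$. For $n\ge2$, every pair with $\beta=\alpha-n+2$ is realized on a space homeomorphic to $\R^n$. We also show that the pairs realized on the topological plane are exactly those with $\alpha=\beta\ge2$.
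\end{abstract}

\tableofcontents

\section{Introduction}

On many fractals, balls of radius $r$ have measure of order $r^\alpha$, and the natural diffusion has a heat kernel of order
\[
t^{-\alpha/\beta}\exp\left(-c\Big(\frac{d(x,x')^\beta}{t}\Big)^{\frac1{\beta-1}}\right).
\]
A basic problem is to find which pairs $(\alpha,\beta)$ are possible. When nothing is required of the topology, the answer is $2\le\beta\le\alpha+1$. This is Barlow's theorem for graphs \cite{Barlow}. For metric spaces, see Grigor'yan-Hu-Lau \cite{GHL03} for the necessity and Murugan \cite{MurPrescribed} for the sufficiency. The spaces constructed in \cite{MurPrescribed} are all one-dimensional.

Much less is known when the topology is prescribed. For spaces with a Poincar\'e inequality, questions of this kind were raised by Kleiner-Schioppa \cite{KS}, and their connections with diffusions are discussed by Eriksson-Bique and Murugan \cite{EBM}. For $\beta>2$, the results that we know of are the following. The comparison between spectral and conformal dimensions of Kigami \cite{Kigami} and Sasaya \cite{Sasaya} shows, in their settings, that $\beta>\alpha$ forces topological dimension one. Products of one-dimensional examples give dimension $n$ when $\alpha\ge n(\beta-1)$. The generalized carpets of Barlow-Bass \cite{BB} give countably many pairs, for which $\beta$ is in general unknown. Finally, Murugan \cite{MurQS} obtained examples with $\alpha=\beta$ from self-similar surfaces such as those of Meyer \cite{Meyer}.

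Our main purpose is to solve Barlow's problem in every topological dimension. Theorem \ref{main} states that $(\alpha,\beta)$ occurs on a space of topological dimension $n$ if and only if
\[
2\le\beta\le\alpha-n+2 .
\]
For $n=1$, the Vicsek set is a familiar case of equality on the right. For $n\ge2$ and every $\beta\ge2$, we obtain equality on a space homeomorphic to $\R^n$. In particular, the spectral dimension $2\alpha/\beta$ of a topological $\R^n$, $n\ge3$, can be any number in $(2,n]$. On the plane there is a second obstruction, and the possible pairs are exactly those with $\alpha=\beta\ge2$, see Theorem \ref{plane}. For $n\geq 3$, we do not determine which of the non-extremal pairs occur on $\R^n$ itself.

The upper bound comes from a volume argument in the tradition of the inequalities of Szpilrajn and Besicovitch. Most of the work goes into showing that it is attained when $n\ge3$. We write $\R^n=\R^2_y\times\R^{n-2}_z$ and use the energy
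\[
\int_{\R^n}|\nabla_yf|^2\,dy\,dz,
\]
which contains no derivative in $z$. The volume measure is singular with respect to $dy\,dz$. The metric and the core of the form are defined from a hierarchy of boxes of equal heights and unequal widths. The narrow boxes force a function of the core which varies in $z$ to vary in $y$ as well, and this gives the Poincar\'e inequality. The wide boxes ensure that such functions exist. The remaining pairs are obtained by gluing copies of this space along a Cantor set of labels, a technique due to Laakso \cite{Laakso} and used in \cite{Barlow,MurPrescribed}. Our cutoff functions are built by iterating periodic correctors, as is done in homogenization. Related mechanisms appear in the restoration of isotropy on carpets \cite{BHHW} and in fractal homogenization \cite{AV}, but no result from those two papers is used.

\paragraph{Notations:}
\begin{enumerate}
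\item The letters $c,C$ stand for positive constants that do not depend on scales, locations or functions. We write $a\simeq b$ if $ca\le b\le Ca$.
\item Balls are open, and $AB=B(x,Ar)$ if $B=B(x,r)$. We set $\osc_Ef=\sup_Ef-\inf_Ef$.
\item The covering dimension of a separable metric space $X$ is denoted by $\dim X$.
\end{enumerate}

\section{Preliminaries and notations}

\subsection{Sub-Gaussian estimates}

Let $(X,d)$ be an unbounded proper geodesic space. Let $m$ be an $\alpha$-regular measure on $X$, that is, $m(B(x,r))\simeq r^\alpha$ for all $x\in X$ and $r>0$. Let $(\E,\F)$ be a strongly local regular Dirichlet form on $L^2(X,m)$, see \cite{FOT}. The energy measure of $f\in\F$ is denoted by $\Gamma(f)$, and functions in $\F$ are taken quasi-continuous.

\begin{defn}
Let $\beta>1$. We call $(X,d,m,\E,\F)$ an \emph{$(\alpha,\beta)$-space} if the form has a heat kernel such that, for all $t>0$ and almost all $x,x'$,
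\[
\frac{c}{t^{\alpha/\beta}}\exp\left(-C\Big(\frac{d(x,x')^\beta}{t}\Big)^{\frac1{\beta-1}}\right)
\le p_t(x,x')\le
\frac{C}{t^{\alpha/\beta}}\exp\left(-c\Big(\frac{d(x,x')^\beta}{t}\Big)^{\frac1{\beta-1}}\right).
\]
\end{defn}

The following characterization is due to Barlow-Bass-Kumagai \cite{BBK} and Grigor'yan-Hu-Lau \cite{GHL15}. For the simplified form of the cutoff condition, see \cite[Section 6]{MurReflected}.

\begin{thm}\label{stability}
Let $\beta\ge2$. In the above setting, $X$ is an $(\alpha,\beta)$-space if and only if there are $A,C>1$ such that every ball $B$ of radius $r$ has the following two properties.
\begin{itemize}
\item[\rm(PI)] For every $f\in\F$, $\displaystyle\ \inf_{a\in\R}\int_B|f-a|^2\,dm\le Cr^\beta\,\Gamma(f)(AB)$.
\item[\rm(CS)] There is $\phi\in\F$ with $0\le\phi\le1$, equal to $1$ on $B$ and supported in $AB$, such that for every $f\in\F$,
\[
\int f^2\,d\Gamma(\phi)\le C\,\Gamma(f)(AB)+Cr^{-\beta}\int_{AB}f^2\,dm .
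\]
\end{itemize}
\end{thm}

We shall also need partitions of unity of controlled energy, see \cite[Section 2]{MurChains}.

\begin{lem}\label{partition}
Let $V$ be a maximal $r$-separated subset of an $(\alpha,\beta)$-space. There are non-negative functions $\psi_v\in\F\c\,$, $v\in V$, with sum $1$, such that $\psi_v=1$ on $B(v,r/4)$, $\psi_v=0$ outside $B(v,2r)$, and $\E(\psi_v,\psi_v)\le Cr^{\alpha-\beta}$.
\end{lem}

\subsection{Topological dimension}

We use three classical facts about separable metric spaces, from \cite[Chapters III and VI]{HW}.
\begin{itemize}
\item[(D1)] A countable union of closed sets of dimension at most $n$ has dimension at most $n$.
\item[(D2)] If $X$ is compact and $X\to Y$ is a continuous map with zero-dimensional fibers, then $\dim X\le\dim Y$.
\item[(D3)] If $X$ is compact and $\dim X\ge n$, some continuous map $F:X\to\R^n$ has a stable value. This is a value taken by every continuous map that is uniformly close enough to $F$.
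\end{itemize}

\subsection{Characterization of the exponents}

It is known that every $(\alpha,\beta)$-space satisfies $2\le\beta\le\alpha+1$ \cite{GHL03}, and that every such pair occurs \cite{MurPrescribed}. The examples of \cite{MurPrescribed} project onto real trees with zero-dimensional fibers. By (D1) and (D2), they have dimension one. We prove the following two theorems.

\begin{thm}\label{main}
Let $n\ge1$. An $(\alpha,\beta)$-space of topological dimension $n$ exists if and only if
\[
2\le\beta\le\alpha-n+2 .
\]
If $n\ge2$ and $\beta=\alpha-n+2\ge 2$, the space can be taken homeomorphic to $\R^n$.
\end{thm}

\begin{thm}\label{plane}
An $(\alpha,\beta)$-space homeomorphic to $\R^2$ exists if and only if $\alpha=\beta\ge2$.
\end{thm}

The case $n=1$ of Theorem \ref{main} is the known result just recalled. For $n\ge2$, the necessity is Proposition \ref{upper}, and the sufficiency for $\beta>2$ is Theorem \ref{existence}. For $\beta=2$, take the product of $\R^{n-1}$ with a one-dimensional $(\alpha-n+1,2)$-space, chosen to be $\R$ if $\alpha=n$. Gaussian estimates pass to products. Theorem \ref{plane} follows from Theorem \ref{main} and Proposition \ref{planar}.

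\section{Topological obstructions}

\subsection{The upper bound on the walk dimension}

\begin{prop}\label{upper}
If an $(\alpha,\beta)$-space has dimension at least $n\ge2$, then $\beta\le\alpha-n+2$.
\end{prop}

\begin{proof}
By (D1), some closed ball $X_0$ has dimension at least $n$. By (D3), there are a continuous map $F:X_0\to\R^n$ and $\varepsilon>0$ with the following property: if $G$ is continuous and $\sup|G-F|<\varepsilon$, then $G(X_0)$ contains a ball of radius $\varepsilon$. Since the form is regular, we can choose $u_1,u_2\in\F\cap C_c(X)$ and Lipschitz functions $u_3,\dots,u_n$ such that $|(u_1,\dots,u_n)-F|<\varepsilon/2$ on $X_0$.

Let $V$ be a maximal $r$-separated set in $X$, and let $(\chi_v)$ be a continuous partition of unity subordinate to the balls $B(v,2r)$. For $i=1,2$, set $u_i^r=\sum_va_{i,v}\chi_v$, where $a_{i,v}$ is the $m$-average of $u_i$ on $B(v,r)$. Then $u_i^r\to u_i$ uniformly as $r\to0$, and (PI) gives
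\[
\Big(\osc_{B(v,r)}u_i^r\Big)^2\le Cr^{\beta-\alpha}\,\Gamma(u_i)(B(v,Cr)).
\]
For small $r$, the image of $X_0$ under $(u_1^r,u_2^r,u_3,\dots,u_n)$ contains a ball of radius $\varepsilon$. We bound the volume of this image by covering $X_0$ with the balls $B(v,r)$. The Cauchy-Schwarz inequality and the bounded overlap of the balls $B(v,Cr)$ give
\[
\varepsilon^n\le Cr^{n-2}\sum_{v}\osc_{B(v,r)}u_1^r\ \osc_{B(v,r)}u_2^r
\le Cr^{n-2+\beta-\alpha}\,\E(u_1,u_1)^{1/2}\E(u_2,u_2)^{1/2}.
\]
Letting $r\to0$ shows that $n-2+\beta-\alpha\le0$.
\end{proof}

\subsection{Planar spaces}

For planar graphs, an inequality like the next one follows from the known eigenvalue bounds. We argue with crossings of flows, an idea used for those bounds in \cite{BLR}.

\begin{prop}\label{planar}
If an $(\alpha,\beta)$-space is homeomorphic to a subset of $\R^2$, then $\beta\ge\alpha$.
\end{prop}

\begin{proof}
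Suppose that $\gamma=\alpha-\beta>0$. Fix five points at mutual distances at least $1$. For small $r$, let $V$ be a maximal $r$-separated set containing them, and join $v,v'\in V$ by an edge when $d(v,v')\le4r$. The degrees of this graph are bounded.

For $g:V\to\R$, let $D(g;B)$ be the sum of $|g(v)-g(v')|^2$ over the edges in $B$. Let $f=\sum g(v)\psi_v$, with $\psi_v$ as in Lemma \ref{partition}. Then $f=g(v)$ on $B(v,r/4)$, and $\Gamma(f)(B(x,R))\le Cr^\gamma D(g;B(x,CR))$ for $R\ge r$. Applying (PI) to $f$, we find for $x\in V$ and $j\ge0$ that the variance of $g$ on $V\cap B(x,2^jr)$ is at most $C2^{-j\gamma}D(g;B(x,C2^jr))$.

Let $x,x'$ be two of the five points. We telescope the means of $g$ on these balls, until $2^jr\simeq1$, and use the Cauchy-Schwarz inequality with the summable weights $2^{-j\gamma/2}$. This gives
\[
|g(x)-g(x')|^2\le C\sum_{e=vv'}c_{xx'}(e)\,|g(v)-g(v')|^2,\qquad
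c_{xx'}(e)=\Big(\frac r{r+\dist(e,\{x,x'\})}\Big)^{\gamma/2},
\]
where $e$ runs over the edges in a fixed ball. So the unit current flow $\theta_{xx'}$ from $x$ to $x'$, for the conductances $c_{xx'}$, satisfies $\sum_e\theta_{xx'}(e)^2/c_{xx'}(e)\le C$. This flow is acyclic. Hence there is a random path from $x$ to $x'$ that uses each edge $e$ with probability $|\theta_{xx'}(e)|$, see \cite[Chapter 3]{LP}. We choose the ten paths independently and replace their edges by geodesics.

Let $\{x,x'\}$ and $\{u,u'\}$ be disjoint pairs. If two edges $e,e'$ are within distance $20r$ of each other, then $c_{xx'}(e)c_{uu'}(e')\le Cr^{\gamma/2}$. The probability that the two corresponding curves meet is therefore at most
\[
\sum_{\dist(e,e')\le20r}|\theta_{xx'}(e)|\,|\theta_{uu'}(e')|\le Cr^{\gamma/4}.
\]
For small $r$, we obtain a continuous map from the complete graph $K_5$ to the plane under which disjoint edges have disjoint images. This contradicts the van Kampen-Flores theorem \cite[Theorem 5.1.1]{Mat}.
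\end{proof}

\section{A hierarchy of boxes in $\R^n$}

From now on, $n\ge2$, $\beta>2$ and $\alpha\ge\beta+n-2$. We set
\[
\ell=n-2,\qquad\alpha_0=\beta+\ell,
\]
and write points of $\R^n$ as $\xi=(y,z)\in\R^2\times\R^\ell$. Directions in $y$ are called horizontal, and directions in $z$ vertical. We denote by $\Lip_y$ and $\Lip_z$ the Euclidean Lipschitz constants in one group of variables, taken uniformly in the other group.

\subsection{The subdivision rule}

Suppose first that $\ell\ge1$, and set $q=8\ell+1$, $P=q^2$ and $A_0=P+\sqrt\ell$. We choose powers of two $K,b,L$, in this order. We take $K\ge2(q+2)$ and $b\ge8A_0$, set $w=qb$, and take $L$ so large that
\begin{equation}\label{parameters}
L\ge100w,\qquad L\ge16nwK^2A_0^2,\qquad L\ge16(wK+1),\qquad L^{\beta-2}\ge K^2 .
\end{equation}
If $\ell=0$, we take $K=b=w=1$ and $L=128$.

The model cell is $[0,L]^2\times[0,L]^\ell$. Let $\Delta$ be the distance to its boundary in the maximum norm. A \emph{layer} is a unit cube $I=\prod_j[i_j,i_j+1]\subset[0,L]^\ell$ with integer vertices. A \emph{block} is a set $S\times I$, where $I$ is a layer and $S\subset[0,L]^2$ is a square of the grid $b\Z^2$.

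For $\ell\ge1$, fix a bijection $\kappa:(\Z/q\Z)^2\to\Z/P\Z$, and regard it as a function on $\Z^2$. The block $S\times I$ is \emph{marked} if $S$ has a vertex $ba$ such that $\kappa(a)\equiv i_j\pmod P$ for some $j$. If $\ell=0$, no block is marked.

Given a power of two $T\ge1$, we cut the model cell into \emph{children} as follows.
\begin{itemize}
\item Each marked block contained in $\{\Delta\ge w\}$ is a child, called \emph{wide}.
\item Each other block $S\times I$ is cut into boxes $S'\times I$, where $S'$ is a square of side $1/K$.
\item We select one of these boxes, in an unmarked block contained in $\{\Delta\ge w\}$, and cut its base into $T^2$ equal squares. The resulting children are called \emph{narrow}. The boxes that were not selected are the \emph{regular} children.
\end{itemize}
All the children that meet the boundary are regular. In two adjacent layers, the marked blocks come from at most $2\ell$ classes in $(\Z/q\Z)^2$. Each class accounts for four squares out of $q^2$, and $8\ell/q^2<1/8$. Hence:
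\begin{equation}\label{half}
\begin{gathered}
\text{at least half of the $(KL)^2$ squares of side $1/K$ are bases}\\
\text{of regular children in both of any two adjacent layers.}
\end{gathered}
\end{equation}

\begin{lem}\label{correctors}
Let $\ell\ge1$. There are Lipschitz self-maps $\Theta(y,z)=(y,\eta(y,z))$ and $\Xi(y,z)=(\Pi(y,z),z)$ of the model cell, equal to the identity on its boundary, with the following properties.
\begin{enumerate}
\item The numbers $\lambda(R)=L^{-1}\Lip_z(\eta|_R)$, for $R$ a child, satisfy $\lambda(R)\le\frac12$ and $\sum_RL^{-\ell}\lambda(R)^2\le\frac14$.
\item $\Lip_y\Pi\le q+2$, and $\Pi$ does not depend on $y$ on any wide child.
\end{enumerate}
\end{lem}

\begin{proof}
For an integer $N$ and a residue $s$ modulo $N$, let $\zeta_{N,s}$ be the continuous function on $\R$ that vanishes at $0$, has slope $N$ on the intervals $[i,i+1]$ with $i\equiv s$, and has slope $0$ elsewhere. Then $|\zeta_{N,s}(t)-t|\le N$. We denote by $\chi_a$ the multilinear hat functions of the integer lattice, in any dimension, and we put $\omega=\min(\Delta/w,1)$.

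Define
\[
\eta^0_j(y,z)=\sum_{a\in\Z^2}\chi_a(y/b)\,\zeta_{P,\kappa(a)}(z_j),\qquad\eta=z+\omega\,(\eta^0-z).
\]
Since $P\le w$, we have $|\eta_j-z_j|\le\Delta$. So $\Theta$ maps the model cell into itself and fixes its boundary. Moreover, $\Lip_z\eta\le A_0$. On an unmarked block, $\eta^0$ does not depend on $z$. Thus $\lambda(R)=0$ unless $R$ is wide or is a regular child contained in $\{\Delta\le w\}$. There are at most $L^n/b^2$ children of the first kind and at most $2nwK^2L^{n-1}$ of the second kind. By the choice of $b$ and $L$,
\[
\sum_RL^{-\ell}\lambda(R)^2\le\frac{A_0^2}{b^2}+\frac{2nwK^2A_0^2}L\le\frac14 .
\]

Next let $v\in\Z^\ell$. In the layers containing $v$, the marked blocks come from at most $2\ell$ classes in $(\Z/q\Z)^2$. If $b([a_1,a_1+1]\times[a_2,a_2+1])$ is the base of such a block, then $a_1$ and $a_2$ belong to a set of at most $8\ell<q$ residues modulo $q$. Choose a residue $s(v)$ outside this set, and define
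\[
\Pi^0_i(y,z)=\sum_{v\in\Z^\ell}\chi_v(z)\,b\,\zeta_{q,s(v)}(y_i/b),\qquad\Pi=y+\omega\,(\Pi^0-y).
\]
We have $|\Pi^0_i-y_i|\le w$ and $\Lip_y\Pi^0\le q$. Hence $|\Pi_i-y_i|\le\Delta$ and $\Lip_y\Pi\le q+2$. On a wide child, $\Pi=\Pi^0$, and this function does not depend on $y$ by the choice of $s(v)$.
\end{proof}

When $\ell=0$, we let $\Theta$ and $\Xi$ be the identity.

\subsection{Cells}

We use the following observation twice. If $0<M^-\le L^a\le M^+$, one can choose $M_k\in\{M^-,M^+\}$, $k\in\Z$, such that
\begin{equation}\label{greedy}
M_{k+1}\cdots M_{k'}\simeq L^{a(k'-k)}\qquad\text{for all }k<k'.
\end{equation}
Indeed, starting from $0$ in each direction, take $M^-$ when the partial product is too large and $M^+$ otherwise.

For $T=1$, there are at most $K^2L^n\le L^{\alpha_0}$ children. For a large value of $T$, there are at least $L^{\alpha_0}$. So we can choose $T_k$ among these two values in such a way that the corresponding numbers of children satisfy \eqref{greedy} with $a=\alpha_0$.

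Put $r_k=L^{-k}$ and $Q_k^\circ=[0,(KL)^{-k}]^2\times[0,r_k]^\ell$, for $k\in\Z$. The boxes $Q_k^\circ$ are \emph{cells of level $k$}. We identify each cell of level $k-1$ with the model cell, by a translation and dilations in $y$ and in $z$. Its children, for $T=T_k$, are then cells of level $k$. This is consistent, since $Q_k^\circ$ is the corner child of $Q_{k-1}^\circ$. We extend the construction to all the orthants by reflection.

The family $\mathcal Q_k$ of cells of level $k$ tiles $\R^n$. Each $Q\in\mathcal Q_k$ is the product of a dyadic square, whose side we call the \emph{width} $\rho(Q)$, and a dyadic cube of side $r_k$. A facet of $Q$ is \emph{lateral} if a coordinate of $y$ is constant on it.

Two intersecting cells of the same level have comparable widths. Indeed, if their parents are different, both cells are regular, so the ratio of their widths is that of their parents. Going up the hierarchy, we reach either two children of the same cell or two reflected copies of some $Q_j^\circ$. Consequently, each cell meets a bounded number of cells of its own level. If $E$ is a union of cells of level $k$, we denote by $E^*$ the union of the cells of level $k$ that meet $E$.

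\subsection{Cutoff functions}

Let $\mathcal C_0$ be the set of all $f\in C_c(\R^n)$ such that the distributional gradient $\nabla_yf$ is square integrable and
\begin{equation}\label{core}
\sup_{k\ge0}\ \sum_{Q\in\mathcal Q_k}r_k^\ell\,\Big(\osc_Qf\Big)^2<\infty .
\end{equation}
It is an algebra, and it is stable under normal contractions. We write $\Gamma_0(f)=|\nabla_yf|^2\,dy\,dz$.

\begin{prop}\label{cutoff}
Let $Q\in\mathcal Q_k$, and let $E=Q$ or $E=Q^*$. There are continuous functions $g,\varphi:\R^n\to[0,1]$, equal to $1$ on $E$ and to $0$ outside $E^*$, such that $\varphi\in\mathcal C_0$ and, for all $i\ge0$ and $R\in\mathcal Q_{k+i}$,
\[
\osc_Rg\le CL^{-i},\qquad\Gamma_0(\varphi)(R)\le C2^{-i}r_{k+i}^\ell .
\]
\end{prop}

\begin{proof}
In coordinates in which $Q$ is a unit cube, the cells in $E^*$ are dyadic boxes with sides comparable to $1$. So there is a function $F_0:\R^n\to[0,1]$ that is $C$-Lipschitz in these coordinates, equal to $1$ on $E$, and equal to $0$ outside $E^*$.

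Let $\Psi$ be either $\Theta$ or $\Xi$. Let $\Psi_j$ be the continuous map of $\R^n$ that acts as $\Psi$ on each cell of level $j$, and define $F_{i+1}=F_i\circ\Psi_{k+i}$. For $R\in\mathcal Q_{k+i}$, set
\[
h(R)=\rho(R)\Lip_y(F_i|_R),\qquad v(R)=r_{k+i}\Lip_z(F_i|_R).
\]
Let $h_i$ and $v_i$ be the maxima of these quantities over $\mathcal Q_{k+i}$, so that $h_0+v_0\le C$. For $j\ge k+i$, the map $\Psi_j$ sends $R$ into itself. Hence $F_{i'}(R)\subset F_i(R)$ for $i'\ge i$. If $h_i+v_i\to0$, it follows that $F_i$ converges uniformly. The limit is $1$ on $E$ and $0$ outside $E^*$, and its oscillation on $R$ is at most $C(h(R)+v(R))$.

Take first $\Psi=\Xi$. For a wide child $R'$ of $R$, we have $h(R')=0$. For any other child, $\rho(R')\le\rho(R)/(KL)$. By Lemma \ref{correctors}, when $\ell\ge1$,
\[
h(R')\le\frac{q+2}{KL}\,h(R)\le\frac{h(R)}{2L},\qquad v(R')\le\frac{v(R)+Ch(R)}L .
\]
Therefore $h_i+v_i\le CL^{-i}$. When $\ell=0$, the same bound follows from $h(R')\le h(R)/L$. We let $g$ be the limit.

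Now take $\Psi=\Theta$. For every child $R'$ of $R$,
\[
v(R')\le\lambda(R')\,v(R),\qquad h(R')\le\frac{\rho(R')}{\rho(R)}\big(h(R)+Cv(R)\big),
\]
where $v=0$ if $\ell=0$. Both $\lambda(R')$ and $\rho(R')/\rho(R)$ are at most $1/2$. So $h_i+v_i\le C(i+1)2^{-i}$, and we let $\varphi$ be the limit.

Fix $R\in\mathcal Q_{k+i}$. Let $H_j^2$ and $V_j^2$ be the sums of $r_{k+i+j}^\ell h^2$ and of $r_{k+i+j}^\ell v^2$ over the descendants of $R$ of level $k+i+j$. Adding the volumes of the children of a cell gives $\sum_{R'}L^{-\ell}(\rho(R')/\rho(R))^2=1$. Together with Lemma \ref{correctors}, this yields
\[
V_{j+1}\le\tfrac12V_j,\qquad H_{j+1}\le H_j+CV_j .
\]
It follows that $H_j^2+V_j^2\le C(H_0^2+V_0^2)\le C2^{-i}r_{k+i}^\ell$ for all $j$. Taking $i=0$ proves \eqref{core} for $\varphi$. Finally, $\int_R|\nabla_yF_{i+j}|^2\le H_j^2$. By weak compactness, $\nabla_y\varphi$ is square integrable and satisfies the required bound.
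\end{proof}

\subsection{Estimates of averages}

If $E$ is a box or a facet, $f_E$ denotes the average of $f$ on $E$ for the Lebesgue measure of the appropriate dimension.

\begin{prop}\label{averages}
Let $f\in\mathcal C_0$ and $Q\in\mathcal Q_k$.
\begin{enumerate}
\item If $E$ is a facet or a child of $Q$, then $|f_E-f_Q|^2\le Cr_k^{-\ell}\,\Gamma_0(f)(Q)$.
\item If $\widetilde Q\in\mathcal Q_k$ meets $Q$, then $|f_{\widetilde Q}-f_Q|^2\le Cr_k^{-\ell}\,\Gamma_0(f)(Q^*)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $e(Q)=(r_k^{-\ell}\,\Gamma_0(f)(Q))^{1/2}$. For a lateral facet $E$, integration along horizontal segments gives $|f_E-f_Q|\le e(Q)$.

Identify $Q$ with the model cell, and let $a_I$ be the average of $f$ on $[0,L]^2\times I$. The Poincar\'e inequality on the square shows that
\begin{equation}\label{horizontal}
|f_R-a_I|\le Ce(Q)\qquad\text{for every child $R$ in the layer $I$.}
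\end{equation}
This proves the first assertion if $\ell=0$. Suppose now that $\ell\ge1$, and let $\tau(Q)$ be the maximum of $|f_E-f_Q|$ over the non-lateral facets $E$ of $Q$.

Let $I,I'$ be layers with a common facet. Two regular children with the same base, one in $I$ and one in $I'$, share a facet. Their averages thus differ by at most the sum of their values of $\tau$. We average over these pairs of children. By \eqref{half} and \eqref{horizontal},
\begin{equation}\label{layers}
|a_I-a_{I'}|\le Ce(Q)+\frac2{(KL)^2}\sum_R\tau(R),
\end{equation}
where $R$ runs over the regular children in the two layers.

Consider for instance the facet $E=\{z_1=0\}$. Divide the layers into $L^{\ell-1}$ columns parallel to the $z_1$-axis. The first layer $I$ of a column consists of $(KL)^2$ regular children. So $a_I$ differs from the average of $f$ on the corresponding part of $E$ by at most the mean of $\tau$ over these children. We sum \eqref{layers} along each column and then average over all the layers. There are at most $K^2L^{\ell+2}$ regular children, and therefore
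\[
\tau(Q)\le Ce(Q)+\frac5{K^2L^{\ell+1}}\sum_{R\text{ regular}}\tau(R)
\le Ce(Q)+\frac5K\Big(\sum_RL^{-\ell}\tau(R)^2\Big)^{1/2}.
\]
Let $t_j^2$ be the sum of $r_{k+j}^\ell\tau^2$ over the descendants of $Q$ of level $k+j$. Since $K\ge10$, applying the last inequality to each of these descendants gives
\[
t_j\le C\,\Gamma_0(f)(Q)^{1/2}+\tfrac12t_{j+1}.
\]
The sequence $(t_j)$ is bounded, by \eqref{core}. Hence $t_0\le C\,\Gamma_0(f)(Q)^{1/2}$, that is, $\tau(Q)\le Ce(Q)$. Applying this bound to the children in \eqref{layers}, we see that all the $a_I$ are within $Ce(Q)$ of their mean $f_Q$. With \eqref{horizontal}, this proves the first assertion.

For the second assertion, suppose first that $Q\cap\widetilde Q$ has dimension $n-1$. The two cells are dyadic and have comparable widths. Hence, for each of them, $Q\cap\widetilde Q$ is a union of facets of descendants of bounded depth. By the first assertion, both $f_Q$ and $f_{\widetilde Q}$ are within $C(e(Q)+e(\widetilde Q))$ of the average on $Q\cap\widetilde Q$. In general, choose a point of $Q\cap\widetilde Q$. Near this point, each of the $2^n$ orthants lies in a single cell. So $Q$ and $\widetilde Q$ are joined by at most $n$ steps of the preceding kind, all within $Q^*$.
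\end{proof}

\begin{remark}
Condition \eqref{core} is essential. If $\ell\ge1$, the coordinate $z_1$ has zero horizontal gradient, but the sums in \eqref{core}, restricted to a fixed cell, grow like $L^{k(\beta-2)}$.
\end{remark}

\section{Construction of the diffusion}

This section proves the following result.

\begin{thm}\label{existence}
Let $n\ge2$, $\beta>2$ and $\alpha\ge\beta+n-2$. There is an $(\alpha,\beta)$-space of topological dimension $n$. It is homeomorphic to $\R^n$ if $\alpha=\beta+n-2$.
\end{thm}

\subsection{The metric measure space}

Put $\delta=\alpha-\alpha_0\ge0$ and $\gamma=\ell+\delta=\alpha-\beta$. Choose a bounded sequence of integers $J_k\ge1$ satisfying \eqref{greedy} with $a=\delta$. If $\delta=0$, take $J_k=1$ for all $k$.

Let $\Sigma$ be the set of sequences $\sigma=(\sigma_k)_{k\in\Z}$ such that $0\le\sigma_k<J_k$, and $\sigma_k=0$ for all sufficiently negative $k$. A \emph{cylinder of level $k$} is obtained by fixing the digits of index at most $k$. The cylinders are a basis of compact open sets for the topology of $\Sigma$. Let $\nu$ be the measure on $\Sigma$ that gives mass $1$ to the cylinders of level $0$ and equal masses to the cylinders of any given level. Then $\nu(U)\simeq r_k^\delta$ for a cylinder $U$ of level $k$.

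In each cell of level $k-1$, choose a child containing the center, and a lateral facet of this child. Let $W_k$ be the union of these facets. For $Q\in\mathcal Q_k$, the set $Q^{**}$ meets at most one of the sets $W_j$, $j\le k$. Indeed, if $j'<j$, then $W_{j'}$ lies on the boundaries of the cells of level $j-1$. Since $L\ge100b$, no chain of five cells of level $j$ joins these boundaries to $W_j$.

Let $X$ be the quotient of $\R^n\times\Sigma$ in which $(\xi,\sigma)$ and $(\xi,\sigma')$ are identified when, for some $k$, we have $\xi\in W_k$ and $\sigma_j=\sigma'_j$ for all $j\ne k$. We denote by $[E,U]$ the image of $E\times U$ in $X$. A \emph{cell of $X$ of level $k$} is a set $\bQ=[Q,U]$, where $Q$ and $U$ have level $k$.

For such a cell, let $U^\sharp=U$ if $Q^{**}$ meets no $W_j$ with $j\le k$. If $Q^{**}$ meets $W_j$ for some $j\le k$, let $U^\sharp$ be obtained from $U$ by leaving the digit of index $j$ free. In both cases, $Q^{**}\times U^\sharp$ is a union of equivalence classes. Therefore, if $u$ vanishes outside $Q^{**}$, the function $u(\xi)1_{U^\sharp}(\sigma)$ is well defined on $X$. We set
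\[
N_1(\bQ)=[Q^*,U^\sharp],\qquad N_2(\bQ)=[Q^{**},U^\sharp].
\]
Each of these sets is a union of a bounded number of cells of level $k$.

Define $d(x,x')$ as the infimum of $\sum_ir_{k_i}$ over all finite chains of cells of $X$ that join $x$ to $x'$, where $k_i$ is the level of the $i$-th cell.

\begin{lem}\label{metric}
The function $d$ is a metric. If $\bQ$ has level $k$ and $x\in\bQ$, then
\begin{equation}\label{balls}
B(x,cr_k)\subset N_1(\bQ)\subset N_2(\bQ)\subset B(x,Cr_k).
\end{equation}
The space $(X,d)$ is proper and unbounded, has topological dimension $n$, and is bi-Lipschitz equivalent to a geodesic space. It is homeomorphic to $\R^n$ if $\delta=0$.
\end{lem}

\begin{proof}
The cells in $N_2(\bQ)$ are connected to each other by chains of bounded length. This gives the last inclusion in \eqref{balls}, and it also shows that $d$ is finite.

Let $g$ be given by Proposition \ref{cutoff} with $E=Q$. The oscillation of $g\,1_{U^\sharp}$ on a cell of $X$ of level $j$ is at most $Cr_j/r_k$. For $j<k$, this is trivial. So this function is $C/r_k$-Lipschitz for $d$. It equals $1$ on $\bQ$ and vanishes outside $N_1(\bQ)$, which gives the first inclusion.

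Suppose that $d([\xi,\sigma],[\xi',\sigma'])=0$. By \eqref{balls} at all levels, $\xi=\xi'$, and $\sigma,\sigma'$ differ in at most one digit. If they differ in the digit $j$, then $\xi$ belongs to the closed set $W_j$. So the two points of $X$ coincide, and $d$ is a metric.

The quotient map $\R^n\times\Sigma\to(X,d)$ is continuous, so the cells are compact. By \eqref{balls}, $X$ is proper and unbounded, and the projection $X\to\R^n$ is continuous. If $\delta=0$, this projection is a homeomorphism. In general, its fibers are zero-dimensional, so $\dim X\le n$ by (D1) and (D2). Since $[Q,\{\sigma\}]$ is homeomorphic to a cube, $\dim X=n$.

It remains to show that any two points of a cell $\bQ=[Q,U]$ of level $k$ are joined by a curve of length at most $Cr_k$. This implies that the induced length metric is bi-Lipschitz equivalent to $d$. That metric is geodesic, because $X$ is proper.

We first consider two points of one sheet $[Q,\{\sigma\}]$. If $\ell=0$, each side of $Q$ is covered by $L^i$ regular descendants of level $k+i$, so its length is at most $r_k$. The boundaries of the children of $Q$ form a connected graph, which contains the boundary of $Q$ and has length at most $Cr_k$. We follow these graphs along a nested sequence of cells and sum a geometric series. In this way, any point is joined to the boundary of $Q$ by a curve of length at most $Cr_k$.

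Let $\ell\ge1$. Two points with the same $y$ and with $|z-z'|\le r_j$ lie in intersecting cells of level $j$. So the length of a vertical segment is at most $C$ times its Euclidean length. Call \emph{jump} a move between two points of the same child of $Q$, and use the model coordinates. From any point, a vertical segment followed by at most $2(wK+1)$ jumps through regular children brings $y$ into $[w,L-w]^2$. Every grid square of side $b$ in $[w,L-w]^2$ is the base of a wide child in some layer. So we can go between any two points of this region with at most $2L/b$ jumps, separated by vertical segments. By \eqref{parameters}, any two points of $Q$ are thus joined by vertical segments of total length at most $Cr_k$ and by at most $L/2$ jumps.

We now repeat the procedure inside each jump. After $i$ rounds, the vertical segments have total length at most $Cr_k\sum_{j<i}2^{-j}$, and there remain at most $(L/2)^i$ jumps, each of size at most $r_{k+i}$. Since $X$ is proper, the Arzel\`a-Ascoli argument gives a curve of length at most $Cr_k$.

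Finally, we change sheets. We move within the current sheet to a point of $W_{k+1}\cap Q$, and there we give the digit $k+1$ its desired value. We then change the digit $k+2$ inside a child containing that point, and so on. The lengths form a geometric series, so the curve converges to a point of the desired sheet.
\end{proof}

We replace $d$ by its length metric. The inclusions \eqref{balls} remain valid, with other constants.

Let $\mu$ be the measure on $\R^n$ that gives mass $1$ to the cells of level $0$ and divides the mass of each cell equally among its children. The boundary of a cell has measure zero, since at each step a fixed proportion of the children avoid it. Let $m$ and $m_0$ be the images on $X$ of $\mu\otimes\nu$ and of $dy\,dz\otimes\nu$. Both measures vanish on the intersection of two distinct cells of the same level. By \eqref{greedy}, $m(\bQ)\simeq r_k^\alpha$ for every cell of level $k$. Hence $m$ is $\alpha$-regular, by \eqref{balls}.

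\subsection{The Dirichlet form}

Let $\mathcal C$ be the set of all $f\in C_c(X)$ with the following two properties. For some $k$, the value $f(\xi,\sigma)$ depends on $\sigma$ only through its cylinder of level $k$. For every $\sigma$, the function $f(\cdot,\sigma)$ belongs to $\mathcal C_0$. For $f\in\mathcal C$, set
\[
\Gamma(f)=|\nabla_yf|^2\,m_0,\qquad\E(f,f)=\Gamma(f)(X).
\]
The algebra $\mathcal C$ is stable under normal contractions. It contains the functions $\varphi\,1_{U^\sharp}$, with $\varphi$ as in Proposition \ref{cutoff}. So it is uniformly dense in $C_c(X)$, by the Stone-Weierstrass theorem. We denote by $f_\bQ$ the $m_0$-average of $f$ on $\bQ$.

\begin{lem}\label{averagesX}
Let $f\in\mathcal C$, let $\bQ$ be a cell of level $k$, and let $x\in\bQ$.
\begin{enumerate}
\item If $\bQ'$ is a child of $\bQ$, then $|f_{\bQ'}-f_\bQ|^2\le Cr_k^{-\gamma}\,\Gamma(f)(\bQ)$.
\item If $\bQ'$ is a cell of level $k$ in $N_2(\bQ)$, then $|f_{\bQ'}-f_\bQ|^2\le Cr_k^{-\gamma}\,\Gamma(f)(B(x,Cr_k))$.
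\end{enumerate}
\end{lem}

\begin{proof}
Write $\bQ=[Q,U]$. For a cylinder $U'$, let $f^{U'}(\xi)$ be the $\nu$-average of $f(\xi,\cdot)$ on $U'$. Then $f^{U'}\in\mathcal C_0$, and for every cell $R$ of $\R^n$,
\[
\Gamma_0(f^{U'})(R)\le\nu(U')^{-1}\,\Gamma(f)([R,U']).
\]
If $U'$ has level $k$ or $k+1$, then $r_k^{-\ell}\nu(U')^{-1}\simeq r_k^{-\gamma}$.

Let $U'\subset U$ have level $k+1$. On the facet $W_{k+1}\cap Q$, the function $f^{U'}$ does not depend on $U'$. Let $a$ be its average on this facet. By Proposition \ref{averages}, the averages of $f^{U'}$ on $Q$ and on the children of $Q$ are within $C(r_k^{-\gamma}\Gamma(f)(\bQ))^{1/2}$ of $a$. This proves the first assertion.

If $U^\sharp=U$, the second assertion follows from Proposition \ref{averages} applied to $f^U$. Otherwise, $Q^{**}$ meets $W_j$ for some $j\le k$, and some cell of level $k$ meeting $Q^{**}$ has a facet contained in $W_j$. The functions $f^{U'}$, for $U'\subset U^\sharp$ of level $k$, all coincide on this facet. We conclude by applying Proposition \ref{averages} to each of them.
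\end{proof}

\begin{lem}\label{telescope}
Let $\bQ$ be a cell of level $k$. Let $\vartheta\ll m+m_0$ be a measure such that $\vartheta(\bQ')\le\Lambda2^{-i}r_{k+i}^\gamma$ for every $i\ge0$ and every descendant $\bQ'$ of $\bQ$ of level $k+i$. Then, for $f\in\mathcal C$,
\[
\int_\bQ|f-f_\bQ|^2\,d\vartheta\le C\Lambda\,\Gamma(f)(\bQ).
\]
\end{lem}

\begin{proof}
Let $f_i$ be the function equal to $f_{\bQ'}$ on each descendant $\bQ'$ of level $k+i$. It is defined $\vartheta$-almost everywhere on $\bQ$, and $f_i\to f$ uniformly. By Lemma \ref{averagesX},
\[
\int_\bQ|f_{i+1}-f_i|^2\,d\vartheta\le C\Lambda2^{-i}\,\Gamma(f)(\bQ).
\]
It remains to sum the square roots of these bounds.
\end{proof}

The lemma applies to $m$ with $\Lambda=Cr_k^\beta$, and to $m_0$ with $\Lambda=C\rho(Q)^2$. Thus
\begin{equation}\label{cellPI}
\int_\bQ|f-f_\bQ|^2\,dm\le Cr_k^\beta\,\Gamma(f)(\bQ),\qquad
\int_\bQ|f-f_\bQ|^2\,dm_0\le C\rho(Q)^2\,\Gamma(f)(\bQ).
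\end{equation}
The first of these inequalities gives
\begin{equation}\label{meanbound}
r_k^\gamma f_\bQ^2\le C\,\Gamma(f)(\bQ)+Cr_k^{-\beta}\int_\bQ f^2\,dm .
\end{equation}

\begin{prop}\label{closable}
The form $(\E,\mathcal C)$ is closable in $L^2(X,m)$. Its closure $(\E,\F)$ is a strongly local regular Dirichlet form, and the energy measure of $f\in\mathcal C$ is $\Gamma(f)$.
\end{prop}

\begin{proof}
Let $(f_j)$ be an $\E$-Cauchy sequence in $\mathcal C$ that tends to $0$ in $L^2(X,m)$. We have $m_0(\bQ)\simeq\rho(Q)^2r_k^\gamma$. So \eqref{cellPI} and \eqref{meanbound} give
\[
\int_\bQ f_j^2\,dm_0\le C\rho(Q)^2\Big(\Gamma(f_j)(\bQ)+r_k^{-\beta}\int_\bQ f_j^2\,dm\Big).
\]
We sum over the descendants of level $k$ of a fixed cell, let $j\to\infty$, and then let $k\to\infty$. The widths of these descendants tend to zero uniformly, and the energies of the $f_j$ are bounded. Hence $f_j\to0$ in $L^2_{\rm loc}(X,m_0)$. The $L^2(m_0)$-limit of $\nabla_yf_j$ is therefore zero in the sense of distributions, so $\E(f_j,f_j)\to0$.

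The form on $\mathcal C$ is Markovian and strongly local, and these properties pass to the closure, see \cite[Section 3.1]{FOT}. Regularity follows from the density of $\mathcal C$ in $C_c(X)$. The formula for the energy measure follows from the Leibniz rule for $\nabla_y$.
\end{proof}

\subsection{Heat kernel estimates}

\begin{proof}[Proof of Theorem \ref{existence}]
By Lemma \ref{metric}, Proposition \ref{closable} and Theorem \ref{stability}, it suffices to verify (PI) and (CS). Let $B=B(x,r)$. By \eqref{balls}, there is a cell $\bQ=[Q,U]$ containing $x$, of level $k$ with $r_k\simeq r$, such that
\[
B\subset N_1(\bQ)\subset N_2(\bQ)\subset B(x,Cr).
\]

Let $f\in\mathcal C$. We apply \eqref{cellPI} to each of the boundedly many cells of level $k$ in $N_1(\bQ)$, and compare their averages by Lemma \ref{averagesX}. Since $r^\alpha r^{-\gamma}=r^\beta$, we obtain
\[
\int_B|f-f_\bQ|^2\,dm\le Cr^\beta\,\Gamma(f)(B(x,Cr)).
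\]
This is (PI) for $f\in\mathcal C$.

Next, let $\varphi$ be given by Proposition \ref{cutoff} with $E=Q^*$, and put $\phi=\varphi\,1_{U^\sharp}\in\mathcal C$. This function equals $1$ on $B$ and is supported in $N_2(\bQ)$. For every cell $\bQ'$ of level $k+i$, $i\ge0$, we have $\Gamma(\phi)(\bQ')\le C2^{-i}r_{k+i}^\gamma$. So Lemma \ref{telescope} applies to $\vartheta=\Gamma(\phi)$ with $\Lambda=C$. Using also \eqref{meanbound}, we get for each cell $\bQ'$ of level $k$ in $N_2(\bQ)$
\[
\int_{\bQ'}f^2\,d\Gamma(\phi)\le C\,\Gamma(f)(\bQ')+Cr_k^\gamma f_{\bQ'}^2
\le C\,\Gamma(f)(\bQ')+Cr^{-\beta}\int_{\bQ'}f^2\,dm .
\]
Summing over these cells gives (CS) for $f\in\mathcal C$.

Finally, every $f\in\F$ is the limit of a sequence in $\mathcal C$, both in the norm of $\F$ and quasi-everywhere. The inequality (PI) passes to this limit. So does (CS), by Fatou's lemma, since $\Gamma(\phi)$ does not charge sets of zero capacity.
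\end{proof}

\end{document}
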